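# The Hopf property without the shortening argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Groves's theorem that torsion-free CAT(0) groups with isolated flats and abelian flat stabilisers are Hopfian. It applies to all finitely generated subgroups of toral relatively hyperbolic groups. Earlier proofs use Sela's shortening argument to rule out infinitely generated abelian subgroups of a limit group. We replace it by an elementary estimate: a homogeneous quasimorphism of defect $D$ is at most $4kD$ on a product of $k$ commutators.

## 1. Introduction

A group is *Hopfian* if each of its surjective endomorphisms is injective. It is *toral relatively hyperbolic* if it is finitely generated, torsion-free, and hyperbolic relative to a finite, possibly empty, family of finitely generated abelian subgroups.

**Theorem 1.** *Every finitely generated subgroup of a toral relatively hyperbolic group is Hopfian.*

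**Corollary** ([Gr04, Theorem 1.1]). *Let a torsion-free group $\Gamma$ act properly and cocompactly by isometries on a CAT(0) space with isolated flats and relatively thin triangles. If the stabilisers of maximal flats are free abelian, then $\Gamma$ is Hopfian.*

Indeed, a group acting geometrically on a CAT(0) space with isolated flats is hyperbolic relative to the stabilisers of finitely many maximal flats, and these stabilisers are finitely generated [HK, Theorem 1.2.1 and §3]. So $\Gamma$ is toral relatively hyperbolic.

### Previous results

Sela [Se] proved that torsion-free hyperbolic groups are Hopfian, and Groves [Gr04] adapted his proof to obtain the Corollary. Groves then proved that toral relatively hyperbolic groups are equationally Noetherian [Gr05, Theorem 5.16], which implies Theorem 1. Weidmann and Reinfeldt [WR] treated hyperbolic groups with torsion. Groves and Hull [GH] treated all groups hyperbolic relative to equationally Noetherian subgroups. A torsion-free hyperbolic group that is not residually finite has recently been announced [OAI], so one should not expect to deduce Theorem 1 from Mal'cev's theorem.

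The proofs just listed use three tools: the Rips machine, JSJ decompositions, and the shortening argument. The first two leave a serious obstacle, namely that edge groups in the JSJ decomposition of a limit group might be infinitely generated. In [Gr04], overcoming this takes the shortening argument of §§4–6 and the approximations that fill most of §7. In [Gr05, WR, GH] it takes shortening quotients and a descending chain argument. The recent treatment [CFH, §4.4] also uses shortening.

### What is new

The statement of Theorem 1 is known; the contribution is the proof. Its key step is a direct proof of the following theorem, whose finite generation assertion is obtained by shortening in [Gr05]. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. The ultrapower $G^\omega$ is the group of sequences in $G$ modulo equality $\omega$-almost everywhere.

**Theorem 2.** *Let $G$ be toral relatively hyperbolic, and let $q\ge1$ bound the ranks of its peripheral subgroups. If $L\le G^\omega$ is finitely generated, then every abelian subgroup of $L$ is finitely generated, of rank at most $b_1(L)+q$.*

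Our proof of Theorem 2 uses only basic hyperbolic geometry, with no trees or splittings. To my knowledge this use of quasimorphisms is new.

To deduce Theorem 1 we quote the Rips machine and the JSJ theorem once each, as general statements about finitely generated groups. We need no shortening, modular groups, approximating graphs of groups, or descending chains of limit groups. Because Theorem 2 comes first, we also need no analysis of tripod stabilisers or of the components of the limiting tree.

The direct limit of an endomorphism, and the use of its invariant JSJ decomposition, come from Sela [Se]. The limiting tree is the Bestvina–Paulin construction [Pa], applied to a proper hyperbolic space as in [BS]. The sources of the quasimorphism constructions are credited in §4.

## 2. Standard facts

From now on $G$ is a non-trivial toral relatively hyperbolic group with non-trivial peripheral subgroups (if any).

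### The cusped graph

Take a Cayley graph of $G$ for a finite generating set that contains generators of each peripheral subgroup $P$. To each coset $gP$ attach a *horoball* with vertex set $gP\times\{0,1,2,\dots\}$, identifying $(h,0)$ with $h$. Join $(h,k)$ to $(h,k+1)$. For $k\ge1$, also join $(h,k)$ to $(hp,k)$ whenever $p\in P$ and $0<|p|_P\le 2^k$.

The resulting graph $X$ is locally finite, and $G$ acts freely on its vertices. Its geodesic triangles are $\delta$-slim for some $\delta\ge1$ [GM, Theorem 3.25].

Write $\tau(g)=\lim d(x,g^nx)/n$, and call $g$ *loxodromic* if $\tau(g)>0$. For peripheral $p$ we have $d(1,p^n)=O(\log n)$, so $\tau(p)=0$.

**(F1)** *For each $r\ge0$ there is a finite set $F_r\subset G$, containing $1$, such that for every $x\in X$ the set $\{g:d(x,gx)\le r\}$ can be conjugated into $F_r$ or into a peripheral subgroup.*

Indeed, if $d(x,G)>r+1$, these elements preserve the horoball containing $x$. Otherwise translate $x$ to within $r+1$ of $1$, and take $F_r=\{g:d(1,g)\le3r+2\}$.

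We use the Morse lemma and three other standard facts about locally finite hyperbolic graphs; see [BH, III.H] and [CDP]. The constant $\kappa\ge1$ depends only on $\delta$.

**(F2)** *A closed edge path of length $n$ is, as a 1-cycle, a sum of at most $n$ closed edge paths of uniformly bounded length.*

**(F3)** *For all $g$ and $x$ we have $d(x,g^2x)\le d(x,gx)+\tau(g)+\kappa$.*

**(F4)** *If $a$ is loxodromic, there is a geodesic line $\ell$, with $\ell(0)$ a vertex, such that*
$$d\big(a^k\ell(t),\ \ell(t+k\tau(a))\big)\le\kappa\qquad(k\in\mathbb Z,\ t\in\mathbb R).$$

For (F4), join the repelling fixed point of $a$ to the attracting one. Since $a^k\ell$ has the same ends as $\ell$, the element $a^k$ shifts $\ell$ by some $s_k$, up to $O(\delta)$. Then $s_{j+k}=s_j+s_k+O(\delta)$, which gives $s_k=k\tau(a)+O(\delta)$.

### Centralisers

The centraliser $Z(g)$ of a non-trivial $g\in G$ is malnormal. It is either conjugate to a peripheral subgroup, or cyclic with a loxodromic generator [Bo, Os].

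In particular $G$ is *CSA*: centralisers of non-trivial elements are abelian and malnormal. These centralisers are the maximal abelian subgroups. Being torsion-free and being CSA are universal properties, so they pass to subgroups of $G^\omega$. A non-trivial solvable subgroup of a CSA group is abelian, because it normalises a non-trivial abelian subgroup.

### Two splitting theorems

These are used only in §5. A splitting is *relative to* a family of subgroups if each of them fixes a vertex of the Bass–Serre tree. Arc stabilisers are pointwise stabilisers of non-degenerate arcs.

**Rips machine** (Guirardel [Gu, Theorem 5.1 and Corollary 5.2]). *Let a finitely generated group $V$ act minimally on an $\mathbb R$-tree $T$ with no global fixed point. Let $C_1,\dots,C_k$ be subgroups that each fix a point. Suppose that arc stabilisers are finitely generated and satisfy the ascending chain condition, and that none is properly contained in a conjugate of itself. Then either $T$ is a line, or $V$ splits non-trivially, relative to the $C_i$, over an (arc stabiliser)-by-cyclic subgroup.*

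**JSJ theorem** (Guirardel–Levitt [GL, Theorem 9.5]). *Let $U$ be a finitely generated, torsion-free, non-abelian, freely indecomposable CSA group. Then $U$ is the fundamental group of a finite graph of groups with non-trivial abelian edge groups such that:*

1. *Each vertex group is abelian, or the fundamental group of a compact surface, or* rigid*: it has no non-trivial splitting over an abelian subgroup relative to its incident edge groups.*
2. *Automorphisms of $U$ permute the finitely many conjugacy classes of maximal abelian subgroups that contain an edge group.*

Item 2 follows from the invariance of the tree of cylinders stated in [GL], since these subgroups are exactly the abelian vertex stabilisers of that tree.

## 3. A commutation lemma

The following form of Paulin's commutator argument [Pa] is used in both §4 and §5.

**Lemma 3.** *There is a constant $M$ with the following property. Let $r\ge1$, and let $a,b\in G$ each move both $x$ and $y$ by at most $r$. If $d(x,y)\ge Mr$, then $a$ and $b$ commute.*

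*Proof.* Put $B=|F_{16\delta}|$, $s=(2B+1)r$ and $M=8B+4\delta+5$. Let $\gamma:[-T,T]\to X$ be a geodesic from $x$ to $y$. Then $T>2s+2\delta$.

Suppose that $g$ moves $x$ and $y$ by at most $s$. Put $t_g=d(x,gy)-2T$, so that $|t_g|\le s$. For $|t|\le s$, the point $g\gamma(t)$ is more than $s+2\delta$ from both $gx$ and $gy$. By slimness it is within $\delta$ of a point of $[x,gy]$, which is in turn within $\delta$ of some $\gamma(t')$. Measuring along $[x,gy]$ gives
$$|(T+t')+(T-t)-d(x,gy)|\le2\delta.$$
Hence $d(g\gamma(t),\gamma(t+t_g))\le4\delta$.

If $g$ and $h$ are two such elements, then $gh\gamma(0)$ and $hg\gamma(0)$ are both within $8\delta$ of $\gamma(t_g+t_h)$. So $[g,h]=g^{-1}h^{-1}gh$ moves $\gamma(0)$ by at most $16\delta$.

Now suppose that $c=[a,b]\ne1$. Since $Z(c)$ is abelian, some $u\in\{a,b\}$ lies outside it. No non-zero power of $u$ lies in $Z(c)$, since otherwise $u\in Z(u^k)=Z(c)$. By malnormality, no two of the $B+1$ elements
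$$u^icu^{-i}=[u^iau^{-i},\,u^ibu^{-i}],\qquad 0\le i\le B,$$
commute. By the previous paragraph, each moves $\gamma(0)$ by at most $16\delta$. This contradicts (F1). ∎

## 4. Abelian subgroups of limit groups

A map $\phi:G\to\mathbb R^q$ is a *quasimorphism of defect at most $D$* if $\|\phi(gh)-\phi(g)-\phi(h)\|_\infty\le D$ for all $g,h$. It is *homogeneous* if $\phi(g^k)=k\phi(g)$ for all $k\in\mathbb Z$. The homogenisation $g\mapsto\lim\phi(g^n)/n$ is a homogeneous quasimorphism of defect at most $4D$, and homogeneous quasimorphisms are conjugation invariant [Ca, §2.2].

**Proposition 4.** *There is a constant $D$ such that, for every maximal abelian subgroup $A\le G$, some homogeneous quasimorphism $G\to\mathbb R^q$ of defect at most $D$ restricts to an injective homomorphism $A\to\mathbb Z^q$.*

We first show how this gives Theorem 2.

**Proof of Theorem 2.** Let $A\le L$ be abelian, and let $1\ne a=(a_n)\in A$. For $\omega$-almost every $n$, let $\phi_n$ be given by Proposition 4 for the subgroup $Z(a_n)$.

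Let $b=(b_n)\in A\cap[L,L]$ be a product of $k$ commutators. For almost every $n$, the element $b_n$ lies in $Z(a_n)$ and is a product of $k$ commutators. Therefore
$$\phi_n(b_n)\in\mathbb Z^q\qquad\text{and}\qquad\|\phi_n(b_n)\|_\infty\le4kD.$$
So $\phi_n(b_n)$ takes a single value $\Phi(b)\in\mathbb Z^q$ almost everywhere. The map $\Phi:A\cap[L,L]\to\mathbb Z^q$ is an injective homomorphism, because each $\phi_n|_{Z(a_n)}$ is. Finally, $A/(A\cap[L,L])$ embeds in the finitely generated abelian group $L/[L,L]$. ∎

Proposition 4 is essentially known. Its peripheral case follows from Hull–Osin [HO], and its cyclic case is a version of the Calegari–Fujiwara gap theorem [CF]. We prove both cases from one construction, modelled on Epstein–Fujiwara [EF] and on the maximising paths of Neumann–Reeves [NR].

Paths below are oriented edge paths in $X$, and $|\alpha|$ denotes length. Let $W\ge0$, and let $f$ be a $G$-invariant real function on paths such that

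- **(a)** $|f(\alpha\beta)-f(\alpha)-f(\beta)|\le W$ for every concatenation $\alpha\beta$;
- **(b)** $|f(\alpha)-f(\beta)|\le\frac12(|\alpha|+|\beta|)$ whenever $\alpha$ and $\beta$ have the same initial vertex and the same terminal vertex.

Put $\operatorname{cost}(\alpha)=|\alpha|-f(\alpha)$. Let $\rho(x,y)$ be the infimum of the costs of paths from $x$ to $y$. Call such a path *cheap* if its cost is at most $\rho(x,y)+1$.

**Lemma 5.**

1. *For every path $\beta$ from $x$ to $y$, we have $|\rho(x,y)+f(\beta)|\le|\beta|$.*
2. *Every subpath of a cheap path is within Hausdorff distance $R=R(\delta,W)$ of any geodesic with the same endpoints.*
3. *For any vertex $o$, the formula*
$$\phi_f(g)=\lim_{n\to\infty}\frac{\rho(g^no,o)-\rho(o,g^no)}{n}$$
*defines a homogeneous quasimorphism whose defect is bounded in terms of $\delta$ and $W$ only.*

*Proof.* For paths $\alpha,\beta$ from $x$ to $y$, condition (b) gives
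$$\operatorname{cost}(\alpha)-\operatorname{cost}(\beta)\ \ge\ \tfrac12|\alpha|-\tfrac32|\beta|.\tag{1}$$
Hence $\operatorname{cost}(\beta)-\frac32|\beta|\le\rho(x,y)\le\operatorname{cost}(\beta)$. This proves item 1.

Let $\alpha$ be a subpath of a cheap path, and let $\beta$ be a geodesic with the same endpoints. Replacing $\alpha$ by $\beta$ and using (a) gives $\operatorname{cost}(\alpha)\le\operatorname{cost}(\beta)+4W+1$. By (1), $|\alpha|\le3|\beta|+8W+2$. So cheap paths are uniform quasi-geodesics, and item 2 is the Morse lemma.

For item 3, let $O(1)$ denote a quantity bounded in terms of $\delta$ and $W$. Given vertices $x,y,z$, choose a vertex $p$ within $\delta+1$ of all three sides of a geodesic triangle on them. By item 2, a cheap path from $x$ to $y$ can be made to visit $p$ by inserting a loop of length $O(1)$. By (a) and (b), this changes its cost by $O(1)$. Cutting at $p$ gives $\rho(x,p)+\rho(p,y)\le\rho(x,y)+O(1)$. Concatenation gives the reverse inequality, so
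$$\rho(x,y)=\rho(x,p)+\rho(p,y)+O(1).$$
The same holds for all six ordered pairs from $x,y,z$.

Put $\theta(x,y)=\rho(y,x)-\rho(x,y)$. Then $\theta(x,y)=\theta(x,p)-\theta(y,p)+O(1)$, and likewise for the other pairs. It follows that $\theta(x,z)=\theta(x,y)+\theta(y,z)+O(1)$. Since $\theta$ is $G$-invariant, $g\mapsto\theta(o,go)$ is a quasimorphism of defect $O(1)$. Its homogenisation is $\phi_f$. ∎

**Proof of Proposition 4.**

*Peripheral subgroups.* There are finitely many up to conjugacy, so uniformity is automatic. Working one coordinate at a time, it suffices to extend a homomorphism $\chi:P\to\mathbb Z$ of a peripheral subgroup to a homogeneous quasimorphism on $G$.

In the horoballs over the cosets of $P$, give the edge from $(h,k)$ to $(hp,k)$ the weight $\chi(p)$, for $k\ge1$. Give all other edges of $X$ weight $0$. Let $f_0(\alpha)$ be the total weight of $\alpha$. The function $f_0$ is invariant and additive, and it changes sign when a path is reversed.

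A closed path that avoids the vertices of $G$ stays in one horoball, so it has weight $0$. Closed paths of bounded length that meet $G$ fall into finitely many orbits. By (F2), there is therefore $C>0$ with $|f_0(\alpha)|\le C|\alpha|$ for all closed paths $\alpha$. So $f=f_0/(2C)$ satisfies (a) and (b), with $W=0$.

Let $1\ne p\in P$. There is a path from $1$ to $p^n$ that descends into the horoball, crosses one horizontal edge, and climbs back. It has length $O(\log n)$ and weight $n\chi(p)$. Apply Lemma 5(1) to this path and to its reverse, with $o=1$. This gives $\phi_f(p)=\chi(p)/C$. Thus $C\phi_f$ extends $\chi$.

*Loxodromic subgroups.* Let $A=Z(a)=\langle a\rangle$, with $\tau=\tau(a)>0$. By (F4) and (F1), a loxodromic element of translation length at most $1$ is conjugate into $F_{1+\kappa}$. Hence $\tau\ge\tau_0$ for some $\tau_0>0$ independent of $a$.

Put
$$W=\kappa+3,\qquad R=R(\delta,W),\qquad E=\kappa+2(R+\kappa+\delta).$$
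Since $\tau\ge\tau_0$, there is an integer $m$, independent of $a$, such that
$$N:=\lceil m\tau\rceil>\max\{2W,\ M(\tau+E),\ 2R+2\kappa\}.\tag{2}$$

Take $\ell$ as in (F4), and put $o=\ell(0)$. Let $w$ be the oriented path $\ell|_{[0,N]}$. Define $f(\alpha)$ to be $W$ times the largest number of non-overlapping subpaths of $\alpha$ that are $G$-translates of $w$. Cutting a path destroys at most one of these subpaths, so (a) holds. Also $0\le f(\alpha)\le W|\alpha|/N\le|\alpha|/2$, so (b) holds.

Fix $n\ge1$ and put $y=a^{mn}o$. By (F4), there is a path from $o$ to $a^mo$ that begins with $w$ and has length at most $m\tau+\kappa+2$. Concatenating $n$ translates of it gives
$$\rho(o,y)\le n(m\tau+\kappa+2-W)=nm\tau-n.\tag{3}$$

We claim that a cheap path from $y$ back to $o$ contains no translate of $w$. Suppose that it contains $gw$, running from $u=g\ell(0)$ to $v=g\ell(N)$.

By Lemma 5(2), the points $u$ and $v$ are within $R$ of $[y,o]$, and hence within $R+\kappa+\delta$ of $\ell$. So $a$ moves each of them by at most $\tau+E$. The element $gag^{-1}$ moves each by at most $\tau+\kappa$. As $d(u,v)=N$, Lemma 3 and (2) show that $a$ commutes with $gag^{-1}$. By malnormality, $g=a^k$ for some $k\in\mathbb Z$. Now (F4) gives
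$$d(y,u)+d(u,v)+d(v,o)\ \ge\ (nm\tau-k\tau-2\kappa)+N+(k\tau+N-\kappa)=nm\tau+2N-3\kappa.$$
On the other hand, $u$ is within $R$ of $[y,o]$, and $v$ is within $R$ of $[u,o]$. So the left side is at most $d(y,o)+4R\le nm\tau+\kappa+4R$. Thus $N\le2R+2\kappa$, contradicting (2). This proves the claim.

By the claim, $\rho(y,o)\ge d(y,o)-1\ge nm\tau-1$. Together with (3), this gives $\phi_f(a^m)\ge1$, so $\phi_f(a)\ge1/m$. The quasimorphism $\phi_f/\phi_f(a)$ sends $a^k$ to $k$. By Lemma 5(3), its defect is bounded independently of $a$. Take it as the first coordinate, and take the other coordinates to be zero. ∎

## 5. Proof of Theorem 1

Let $H\le G$ be finitely generated, and let $\psi:H\to H$ be surjective. Define
$$\eta:H\to G^\omega,\qquad \eta(h)=(\psi^n(h))_n,\qquad L=\eta(H).$$
The kernel of $\eta$ is $K=\bigcup_n\ker\psi^n$. Since $\psi^{-1}(K)=K$, the map $\psi$ induces an automorphism $\nu$ of $L$. The group $L$ is finitely generated, torsion-free and CSA. By Theorem 2, its abelian subgroups are finitely generated.

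For each $v\in L$ choose a preimage $v_0\in H$, and put $v_n=\psi^n(v_0)$. The description of $K$ gives $\nu(v)_n=v_{n+1}$ for large $n$. It also gives the following.

$(*)$ *A relation holds among elements $u,v,\dots$ of $L$ if and only if it holds among $u_n,v_n,\dots$ for some $n$. In that case it holds for all larger $n$.*

Say that a subgroup $V\le L$ with finite generating set $S$ *lifts* if, for some $n$, the assignment $s\mapsto s_n$ on $S$ extends to a homomorphism $\sigma_n:V\to H$. Composing with $\psi$ gives such a homomorphism for every larger $n$. By $(*)$, each $v\in V$ then satisfies $\sigma_n(v)=v_n$ for large $n$. In particular, lifting does not depend on $S$.

### Step 1. It suffices to show that $L$ lifts

Suppose that $L$ lifts. For large $n$, the homomorphisms $\sigma_n\eta$ and $\psi^n$ agree on a finite generating set of $H$, so they are equal. If $\psi(h)=1$, write $h=\psi^n(h')$. Then $h'\in K$, so $h=\sigma_n\eta(h')=1$.

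### Step 2. Reduction to rigid vertex groups

By $(*)$, finitely presented subgroups of $L$ lift. A subgroup also lifts if it is the fundamental group of a finite graph of groups whose vertex groups lift and whose edge groups are finitely generated. Indeed, it is presented by its vertex groups together with finitely many further generators and relations, and $(*)$ applies to these relations.

By Grushko's theorem, $L=U_1*\dots*U_k*F$, where $F$ is free of finite rank and the $U_i$ are finitely generated, non-cyclic and freely indecomposable. The free factor $F$ and the abelian $U_i$ are finitely presented. So it suffices to lift each non-abelian factor $U=U_i$.

Take the JSJ decomposition of $U$. Its edge groups are finitely generated by Theorem 2. Since $U$ is finitely generated, so are its vertex groups [Gu, §1]. The abelian and surface vertex groups are therefore finitely presented. It remains to lift each non-abelian rigid vertex group $V$.

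### Step 3. If $c$ lies in an edge group, then $\tau(c_n)$ is bounded

Let $A$ be the maximal abelian subgroup of $U$ containing the edge group.

Suppose that $A$ is not cyclic. Being finitely generated and torsion-free, it contains a subgroup $\langle a,b\rangle\cong\mathbb Z^2$. By $(*)$, for large $n$ the group $\langle a_n,b_n\rangle$ is isomorphic to $\mathbb Z^2$ and centralises $c_n$. Hence $\tau(c_n)=0$.

Suppose that $A$ is cyclic. The automorphism $\nu$ permutes the conjugacy classes of the $U_i$. So a positive power of $\nu$, composed with an inner automorphism, preserves $U$. By item 2 of the JSJ theorem, $\nu^j(A)$ is conjugate to $A$ in $L$ for some $j\ge1$. After doubling $j$, the element $\nu^j(c)$ is conjugate to $c$. By $(*)$, $c_{n+j}$ is conjugate to $c_n$ for all large $n$. So $\tau(c_n)$ is eventually periodic, and hence bounded.

### Step 4. Non-abelian rigid vertex groups lift

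Let $S$ be a finite generating set of $V$. Choose a vertex $x_n\in X$ minimising $\max_{s\in S}d(x_n,s_nx_n)$, and let $\lambda_n$ be the minimum.

*Suppose that $\lambda_n\le r$ for some $r$ and infinitely many $n$.* Since $V$ is non-abelian, $(*)$ shows that no tuple $(s_n)_{s\in S}$ lies in an abelian subgroup. By (F1), infinitely many of these tuples are conjugate into $F_r$. So infinitely many are conjugate to one another, and these satisfy exactly the same relations. Each relation of $V$ holds for all but finitely many of them, and therefore for all of them. Thus $V$ lifts.

*Suppose instead that $\lambda_n\to\infty$.* We derive a contradiction. The ultralimit of the pointed spaces $(X,d/\lambda_n,x_n)$ is an $\mathbb R$-tree, because $\delta/\lambda_n\to0$. The group $V$ acts on it by $v\cdot(y_n)=(v_ny_n)$. By the minimality of $\lambda_n$, there is no global fixed point. Let $T$ be the minimal invariant subtree. We check the hypotheses of the Rips machine.

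- **Arc stabilisers are abelian.** Let $a,b\in V$ fix distinct points $(y_n)$ and $(z_n)$. Along $\omega$, the elements $a_n,b_n$ move $y_n,z_n$ by $o(\lambda_n)$, whereas $d(y_n,z_n)/\lambda_n$ has a positive limit. By Lemma 3, $a_n$ and $b_n$ commute for almost every $n$. So $a$ and $b$ commute.

- **The finiteness conditions hold.** Arc stabilisers are finitely generated by Theorem 2. The union of an ascending chain of them is abelian, hence also finitely generated, so the chain stabilises. By the CSA property, no abelian subgroup is properly contained in a conjugate of itself.

- **Incident edge groups fix points.** Let $c$ belong to an incident edge group. By Step 3 and (F3), $d(y,c^2y)\le d(y,cy)$ for all $y\in T$. So $c$ has no translation axis, and it fixes a point. The edge group is generated by finitely many commuting elements with fixed points, so it fixes a point of $T$.

The tree $T$ is not a line. Otherwise the kernel of the action would be abelian and its image solvable, so $V$ would be solvable and hence abelian.

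By the Rips machine, $V$ splits non-trivially over an abelian-by-cyclic subgroup, relative to its incident edge groups. That subgroup is solvable, hence abelian. This contradicts the rigidity of $V$.

So $V$ lifts. By Step 2, $L$ lifts, and by Step 1, $\psi$ is injective. ∎
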